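# Lie group structures on mapping groups of manifolds with finitely generated homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a connected $\sigma$-compact manifold of finite dimension. We prove that $C^\infty(M,K)$, with the smooth compact open topology, is a regular Lie group for every regular Lie group $K$ if and only if the integral homology of $M$ is finitely generated. For an individual group $K$, such a structure exists if and only if $C^\infty(M,K)$ is smoothly locally contractible. If $\dim K<\infty$, ordinary local contractibility suffices. We also show that $\mathcal O(M,K)$ is a regular complex Lie group if $K$ is a complex Banach–Lie group and $M$ is a finite product of Riemann surfaces with finitely generated fundamental groups.

AMS Classification: 22E65, 22E67, 58D15

## Introduction

Let $M$ be a connected $\sigma$-compact finite-dimensional manifold, possibly with boundary. Let $K$ be a regular Lie group, modeled on a locally convex space, with Lie algebra $\mathfrak k$. The smooth compact open topology makes $G=C^\infty(M,K)$ a topological group. For compact $M$, the charts of $K$ induce charts of $G$. For non-compact $M$, an identity neighborhood of $G$ restricts a map only on a compact set. Charts must then come from another source, and they need not exist.

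Following Neeb and Wagemann [NW08], we call a Lie group structure on $G$ *compatible with evaluations* if its Lie algebra is $C^\infty(M,\mathfrak k)$ and each $\mathrm{ev}_m\colon G\to K$ is smooth with $\mathbf L(\mathrm{ev}_m)=\mathrm{ev}_m$. They showed that at most one such structure is regular. We call a Lie group structure *natural* if it is regular, is compatible with evaluations, and induces the smooth compact open topology. The same terms apply to complex Lie group structures on groups $\mathcal O(M,K)$ of holomorphic maps.

Apart from targets whose universal cover is diffeomorphic to a locally convex space, Theorems 1 and 2 of [NW08] treat the following domains:

- real manifolds of dimension one, and products $\mathbb R^k\times C$ with $C$ compact;
- complex curves with finitely generated fundamental group, if $K$ is Banach.

Alzaareer [Al13] and Glöckner and Schmeding [GS22] extended the real results to finite orders of differentiability, and [DGS14] treats real analytic maps on $\mathbb R$. In these works the domain is still a product of compact and one-dimensional manifolds. To our knowledge, even $C^\infty(\mathbb C\setminus\{0,1\},\mathrm{SU}_2)$ was not known to be a Lie group. (The structures modeled on compactly supported maps, as in [GN26, §11.3], have a different Lie algebra and a different topology.)

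Our main result identifies the manifolds for which the real problem has a positive answer for all $K$.

**Theorem 1.** *The following are equivalent* (Theorem III.3):

1. *$H_*(M,\mathbb Z)$ is finitely generated.*
2. *For every regular Lie group $K$, the group $C^\infty(M,K)$ has a natural Lie group structure.*
3. *For $K=\mathrm{SO}_n(\mathbb R)$ and $K=\mathrm{SO}_{n+1}(\mathbb R)$, where $n=\dim M+2$, the group $C^\infty(M,K)$ has a regular Lie group structure compatible with evaluations.*

Condition (1) holds for interiors of compact manifolds, vector bundles over compact manifolds, smooth real or complex algebraic varieties, and all contractible manifolds, such as the Whitehead manifold. We assume neither that the ends of $M$ are tame nor that $\pi_1(M)$ is finitely generated.

As noted in [NW08], local contractibility is necessary for $G$ to be a Lie group. We deduce Theorem 1 from a converse, which applies to each pair $(M,K)$ separately.

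**Theorem 2.** *For a regular Lie group $K$, the group $C^\infty(M,K)$ has a natural Lie group structure if and only if it is smoothly locally contractible* (Definition II.1, Theorem II.4). *If $\dim K<\infty$, this holds if and only if it is locally contractible as a topological space* (Corollary II.6).

In the complex case we obtain domains of every dimension. For a single curve, the next theorem is [NW08, Theorem 2(2)].

**Theorem 3.** *Let $K$ be a complex Banach–Lie group and*
$$M=\Sigma_1\times\cdots\times\Sigma_d\times D\times C,$$
*where the $\Sigma_i$ are connected Riemann surfaces with finitely generated fundamental groups, $D\subseteq\mathbb C^n$ is a star-shaped domain and $C$ is a compact connected complex manifold. Then $\mathcal O(M,K)$ has a natural complex Lie group structure* (Theorem IV.5).

Here $D$ and $C$ may be points. The theorem covers, for instance, the toroidal groups $\mathcal O((\mathbb C^\times)^d,K)$. Its proof uses no implicit function theorem and works for a class of targets larger than that of Banach–Lie groups. The hypothesis on the $\Sigma_i$ cannot be dropped (Remark IV.6). We do not settle the case of a general Stein manifold with finitely generated homology.

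The idea behind Theorem 2 is the following. By regularity, the path group of $G$ is a locally convex space $E$. A local contraction exhibits an identity neighborhood of $G$ as a direct factor of an open subset of $E$. An infinite repetition argument then gives a chart of $G\times s(E)$, where $s(E)$ is the space of rapidly decreasing sequences in $E$. Finally, if $M$ is non-compact, then $G$ absorbs the factor $s(E)$.

The repetition argument is a smooth form of the Eilenberg swindle and of Pełczyński's decomposition method. Its topological relatives are Toruńczyk's factor theorem [To74] and the theorem of Dobrowolski and Toruńczyk on ANR groups [DT81], which do not give differentiable charts. The linear input is modeled on the sequence space representations of Valdivia and Vogt (see [Vo83]). Theorem 1 has a homotopy theoretic counterpart due to Smrekar [Sm07]: a CW complex $X$ has homological finite type if and only if $C(X,Y)$ has CW homotopy type for all nilpotent complexes $Y$ of finite type.

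Section I reduces the problem to the construction of one chart. Sections II, III and IV prove Theorems 2, 1 and 3, respectively. Two facts on sequence spaces are proved in an appendix.

### Preliminaries

We use Bastiani's differential calculus, as in [NW08] and [GN26]. Holomorphic means smooth with complex linear differentials. Finite-dimensional manifolds are $\sigma$-compact, and only real ones may have a boundary. We put $I=[0,1]$, and a subscript $*$ denotes based maps.

The logarithmic derivative $\delta(f)=f^{-1}df$ satisfies
$$\delta(f_1f_2)=\mathrm{Ad}(f_2)^{-1}\delta(f_1)+\delta(f_2).\tag{0.1}$$
For curves we regard it as a $\mathfrak k$-valued function. Regularity of $K$ means that each $\xi\in C^\infty(I,\mathfrak k)$ equals $\delta(\gamma)$ for a curve with $\gamma(0)=\mathbf 1$, and that $\mathrm{evol}_K(\xi):=\gamma(1)$ is smooth in $\xi$. In this case $\mathfrak k$ is Mackey complete, and $\mathrm{evol}_K$ is holomorphic if $K$ is complex. Banach–Lie groups are regular.

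We need the following facts from [NW08], numbered as in the arXiv version. Here $X$ is a finite-dimensional manifold, $N$ and $N'$ are locally convex manifolds, and $f^\wedge(n,x):=f(n)(x)$.

**(F1)** A map $f\colon N\to C^\infty(X,N')$ is continuous if $f^\wedge$ is smooth. If $N'$ is a locally convex space, then $f$ is smooth if and only if $f^\wedge$ is. The same holds for holomorphic maps (Lemmas A.1–A.3).

**(F2)** For a regular Lie group structure on $G$ compatible with evaluations, $f\colon N\to G$ is smooth if and only if $f^\wedge$ is. The same holds in the complex case (Propositions I.9, III.6).

**(F3)** For compact $M$, the group $C^\infty(M,K)$ has a natural Lie group structure (Theorem I.3).

**(F4)** On $\mathcal O(X,K)$, the smooth compact open topology equals the compact open topology. If $X$ is a simply connected Riemann surface, then $\delta$ maps $\mathcal O_*(X,K)$ bijectively onto the space $\Omega^1_h(X,\mathfrak k)$ of holomorphic $1$-forms, and $(\alpha,z)\mapsto\delta^{-1}(\alpha)(z)$ is holomorphic (Proposition III.3 and its proof, Corollary III.9).

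## I. Smooth spaces and charts

We have to speak of smooth maps on subsets of $C^\infty(M,K)$ before we know that this group is a manifold. For this we use a variant of Souriau's diffeological spaces which also records a topology. We then show that a single chart yields a natural Lie group structure.

**Definition I.1.** A *smooth space* is a topological space $Y$ together with a class of continuous maps $N\to Y$, called *plots*, whose domains are open subsets of locally convex spaces. A *morphism* is a continuous map taking plots to plots. We use only the following examples.

(a) A manifold, with the smooth maps as plots. The morphisms between manifolds are exactly the smooth maps.

(b) The space $C^\infty(X,N')$ with the smooth compact open topology, where $f$ is a plot if $f^\wedge$ is smooth. By (F1), plots are continuous, and (b) agrees with (a) if $N'$ is a locally convex space.

(c) Subsets and finite products of smooth spaces, with the induced topology and plots. An example is $\Omega^1(X,\mathfrak k)\subseteq C^\infty(TX,\mathfrak k)$.

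In these examples, being a plot is a local condition, and each plot is a morphism. For pointed smooth spaces, $Y\cong Y'$ means that there is an isomorphism preserving base points. We write $Y\approx Y'$ if this holds for suitable open neighborhoods of the base points. The base point of a group is its identity.

In the complex case we use complex parameter domains, holomorphic plots and the spaces $\mathcal O(X,N')$. ∎

**Lemma I.2.** *Let $X$ and $Y$ be finite-dimensional manifolds.*

1. *Pullbacks along smooth maps $Y\to X$ are morphisms. So are $\delta$ and the maps $f\mapsto\Phi(\cdot,f(\cdot))$ defined by smooth maps $\Phi\colon X\times N\to N'$. In particular, the group operations of $C^\infty(X,K)$ are morphisms.*
2. *A map into $C^\infty(X,N)$ is a morphism if its compositions with the restrictions to the members of an open cover of $X$ are morphisms.*
3. *For smooth $c\colon I\times Y\to X$, the map*
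$$\Omega^1(X,\mathfrak k)\to C^\infty(Y,K),\qquad \alpha\mapsto\big(y\mapsto\mathrm{evol}_K(c(\cdot,y)^*\alpha)\big)$$
*is a morphism.*
4. *Let $P(X):=\{\gamma\in C^\infty(\mathbb R\times X,K):\gamma(0,\cdot)=\mathbf 1\}$. The logarithmic derivative in the first variable is an isomorphism*
$$\delta_1\colon P(X)\to C^\infty(\mathbb R\times X,\mathfrak k).$$

*Assertions (1) and (2) also hold in the complex case.*

**Proof.** In (1) and (2), the condition on plots is immediate. Continuity follows from the chain rule for the iterated tangent maps and the corresponding properties of the compact open topology.

In (3), the value $\alpha(\partial_tc(t,y))$ is smooth in $(\alpha,y,t)$. By (F1) and regularity, the map in question is a plot, hence a morphism.

In (4), $\delta_1$ is a morphism by (1). Its inverse is given by
$$\delta_1^{-1}(\xi)(t,x)=\mathrm{evol}_K\big(s\mapsto t\xi(st,x)\big),$$
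and it is a plot for the same reason as in (3). ∎

**Proposition I.3.** *Let $G=C^\infty(M,K)$, or $G=\mathcal O(M,K)$ in the complex case. If $G\approx Z$ for a locally convex space $Z$, then $G$ has a natural Lie group structure.*

**Proof.** Let $\varphi$ be an isomorphism of an open identity neighborhood of $G$ onto an open subset of $Z$. The transition maps between the left translates of $\varphi$ are morphisms between open subsets of $Z$, hence smooth. Thus $G$ becomes a manifold with its given topology, and the smooth maps into it are the plots. Therefore $G$ is a Lie group and the evaluation map $G\times M\to K$ is smooth.

Let $\mathfrak g=C^\infty(M,\mathfrak k)$, resp., $\mathcal O(M,\mathfrak k)$. By (F1), the formula $\Lambda(v)(m):=T_{\mathbf 1}(\mathrm{ev}_m)v$ defines a continuous linear map $\Lambda\colon\mathbf L(G)\to\mathfrak g$. It preserves brackets because each $\mathrm{ev}_m$ is a homomorphism. The map
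$$e\colon C^\infty(I,\mathfrak g)\to G,\qquad e(\xi)(m):=\mathrm{evol}_K\big(t\mapsto\xi(t)(m)\big)$$
is a plot, hence smooth. Let $j\colon\mathfrak g\to\mathbf L(G)$ be the restriction of $T_0(e)$ to the constant curves.

For $\xi\in C^\infty(I,\mathfrak g)$, the smooth curve $\gamma_\xi(t):=e(s\mapsto t\xi(st))$ satisfies
$$\gamma_\xi(0)=\mathbf 1,\qquad \Lambda\circ\delta(\gamma_\xi)=\xi,\qquad\gamma_\xi'(0)=j(\xi(0)).$$
Hence $\Lambda j=\mathrm{id}$. Conversely, let $\gamma\colon I\to G$ be smooth with $\gamma(0)=\mathbf 1$, and put $\xi=\Lambda\circ\delta(\gamma)$. Evaluating at each $m$ shows that $\gamma=\gamma_\xi$, so $\gamma'(0)=j\Lambda(\gamma'(0))$. Thus $\Lambda$ is an isomorphism of topological Lie algebras. Under this identification, the structure is compatible with evaluations, and $G$ is regular with $\mathrm{evol}_G=e$. ∎

## II. From local contractions to charts

This section proves Theorem 2. Throughout, $G=C^\infty(M,K)$.

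For a locally convex space $E$, let $s(E)$ be the space of sequences $(x_n)_{n\ge0}$ in $E$ for which all the seminorms
$$\sup_n\,(1+n)^kp(x_n)\qquad(k\in\mathbb N,\ p\text{ a continuous seminorm on }E)$$
are finite. These seminorms define its topology. For an open $0$-neighborhood $O\subseteq E$, the set $s(O):=s(E)\cap O^{\mathbb N_0}$ is open (Lemma A.1).

**Definition II.1.** We call $G$ *smoothly locally contractible* if there are an open identity neighborhood $V\subseteq G$ and a morphism $\sigma\colon V\to P(M)$ with $\sigma(f)(1,\cdot)=f$ for all $f\in V$. The paths $\sigma(f)$ need not stay in $V$. ∎

**Lemma II.2.** *Let $X$ and $Y$ be pointed smooth spaces with $X\times Y\cong O$, where $O$ is an open $0$-neighborhood in a locally convex space $E$. Then $X\times s(O)\cong s(O)$.*

**Proof.** Let $\Theta\colon X\times Y\to O$ be the isomorphism and $(a,b)$ its inverse. The map
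$$\mu\colon O\times O\to O,\qquad\mu(u,v):=\Theta(a(u),b(v))$$
is a morphism, hence smooth, and $\mu(0,0)=0$. Define
$$\Psi(x,(u_n)):=\big(\Theta(x,b(u_0)),\ \mu(u_0,u_1),\ \mu(u_1,u_2),\dots\big),$$
$$\Psi'((v_n)):=\big(a(v_0),\ (\mu(v_1,v_0),\ \mu(v_2,v_1),\dots)\big).$$
Splitting off the first term is a linear isomorphism $s(E)\cong E\times s(E)$. Termwise application of $\mu$ is a smooth map $s(O)\times s(O)\to s(O)$ by Lemma A.1. So $\Psi$ and $\Psi'$ are morphisms, and they preserve base points.

If we identify $u_n$ with a pair $(x_n,y_n)$, then $\Psi$ produces the sequence $(x,y_0),(x_0,y_1),(x_1,y_2),\dots$, and $\Psi'$ shifts the first components back. Hence the two maps are mutually inverse. ∎

Let $\mathbb T=\mathbb R/\mathbb Z$ and $W:=C^\infty(\mathbb T,\mathfrak k)^{\mathbb N}$.

**Lemma II.3.** *If $M$ is non-compact, then $G\cong G'\times W$ for some pointed smooth space $G'$.*

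**Proof.** We construct an action of $(W,+)$ on $G$ and an equivariant morphism $G\to W$.

Choose a locally finite sequence of pairwise disjoint closed coordinate balls $B_j$ in $M$, not meeting $\partial M$. Choose smooth curves $c_j\colon\mathbb R\to B_j$ and smooth functions $\rho_j\colon M\to\mathbb R$, supported in the interior of $B_j$, with $\rho_j(c_j(t))=t$ for $t\in[0,2]$. Fix a smooth function $\beta\colon\mathbb R\to\mathbb R$, supported in $]0,2[$, with $\sum_{n\in\mathbb Z}\beta(t+n)^2=1$.

For $w=(w_j)\in W$ and $f\in G$, define $h_j=h_j(w,f)\colon\mathbb R\to K$ by
$$h_j(0)=\mathbf 1,\qquad\delta(h_j)=\beta\cdot\mathrm{Ad}(f\circ c_j)w_j .$$
Let $w.f$ equal $(h_j\circ\rho_j)f$ on $B_j$, and $f$ outside these balls. By Lemma I.2, $(w,f)\mapsto w.f$ is a morphism $W\times G\to G$.

On $[0,2]$ we have $(w.f)\circ c_j=h_j\cdot(f\circ c_j)$. So (0.1) gives
$$\delta((w.f)\circ c_j)=\delta(f\circ c_j)+\beta w_j\quad\text{on }[0,2],\tag{2.1}$$
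$$\delta\big(h_j(w',w.f)\,h_j(w,f)\big)=\beta\cdot\mathrm{Ad}(f\circ c_j)(w'_j+w_j)\quad\text{on }\mathbb R.$$
The second identity shows that $w'.(w.f)=(w'+w).f$. Clearly $0.f=f$.

Define a morphism $p\colon G\to W$ by
$$p(f)_j(t):=\sum_{n\in\mathbb Z}\big(\beta\cdot\delta(f\circ c_j)\big)(t+n).$$
Then $p(\mathbf 1)=0$, and $p(w.f)=p(f)+w$ by (2.1). Put $G':=p^{-1}(0)$. The morphism $G'\times W\to G$, $(f,w)\mapsto w.f$, has the inverse morphism $f\mapsto((-p(f)).f,\ p(f))$. ∎

**Theorem II.4.** *For a regular Lie group $K$, the group $G=C^\infty(M,K)$ has a natural Lie group structure if and only if it is smoothly locally contractible.*

**Proof.** "$\Rightarrow$": Let $(\varphi,V)$ be a chart of $G$ with convex image and $\varphi(\mathbf 1)=0$. Let $a\colon\mathbb R\to[0,1]$ be smooth with $a(0)=0$ and $a(1)=1$. By (F2),
$$\sigma(f)(t,m):=\varphi^{-1}\big(a(t)\varphi(f)\big)(m)$$
defines a morphism as in Definition II.1.

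"$\Leftarrow$": By (F3), we may assume that $M$ is non-compact. Replacing $\sigma(f)$ by $\sigma(\mathbf 1)^{-1}\sigma(f)$, we may also assume that $\sigma(\mathbf 1)=\mathbf 1$. Put
$$E:=C^\infty(\mathbb R\times M,\mathfrak k),\qquad Q:=\{\omega\in P(M):\omega(1,\cdot)=\mathbf 1\}.$$
The map $(f,\omega)\mapsto\omega\,\sigma(f)$ is an isomorphism of $V\times Q$ onto the open set of all $\gamma\in P(M)$ with $\gamma_1:=\gamma(1,\cdot)\in V$. Its inverse is $\gamma\mapsto(\gamma_1,\gamma\,\sigma(\gamma_1)^{-1})$.

By Lemma I.2(4), we therefore have $V\times Q\cong O$ for an open $0$-neighborhood $O\subseteq E$. Lemma II.2 gives $G\times s(E)\approx s(E)$. By Lemma A.2, $W\cong W\times s(E)$. With Lemma II.3 we arrive at
$$G\cong G'\times W\cong G'\times W\times s(E)\cong G\times s(E)\approx s(E).$$
Now Proposition I.3 applies. ∎

### Finite-dimensional targets

**Lemma II.5.** *Let $\dim K<\infty$. Suppose that $G$ has an open identity neighborhood $V$ whose inclusion into $C(M,K)$, with the compact open topology, is null-homotopic. Then $G$ is smoothly locally contractible.*

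**Proof.** We may assume that $K$ is connected. Embed $K$ as a closed submanifold of some $\mathbb R^n$, and let $\varrho\colon T\to K$ be a smooth retraction of an open neighborhood. Then $G$ is a subspace of $F:=C^\infty(M,\mathbb R^n)$. Put
$$A:=V\times\mathbb R\times M\ \subseteq\ Y:=F\times\mathbb R\times M.$$
Since $\mathbf 1\in V$, the inclusion of $V$ is homotopic to the constant map $\mathbf 1$. So there is a continuous map $h\colon A\to K$ with $h(f,t,m)=\mathbf 1$ for $t\le\frac13$ and $h(f,t,m)=f(m)$ for $t\ge\frac23$. Let $\varepsilon:=\min(1,\mathrm{dist}(h,\mathbb R^n\setminus T))$, a positive continuous function on $A$.

We cover $A$ by open sets $Y_i\subseteq Y$ carrying smooth maps $h_i\colon Y_i\to\mathbb R^n$ with $|h_i-h|<\varepsilon$ on $A\cap Y_i$:

- On $\{t<\frac13\}$ we take the constant $\mathbf 1$.
- On $\{t>\frac23\}$ we take $(f,t,m)\mapsto f(m)$.
- For each remaining $y\in A$ we take the constant $h(y)$ on a small neighborhood of $y$ in $\{0<t<1\}$.

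The manifold $\bigcup Y_i$ is second countable. It has smooth bump functions because $F$ is a nuclear Fréchet space. Hence it admits smooth partitions of unity ([KM97, Theorem 16.10]).

Gluing the $h_i$ gives a smooth map $\tilde h$ with $|\tilde h-h|<\varepsilon$ on $A$, which agrees with $h$ for $t\in\{0,1\}$. So $\varrho\circ\tilde h$ is defined and smooth on an open neighborhood of $A$ in $Y$. Put $\sigma(f)(t,m):=\varrho(\tilde h(f,t,m))$.

A plot of $V$ is a smooth map into $F$, so $\sigma$ preserves plots. Let $f\in V$, and let $B\subseteq\mathbb R\times M$ be open and relatively compact. Then $\varrho\circ\tilde h$ is smooth on $N\times B$ for some neighborhood $N$ of $f$ in $F$. By (F1), $\sigma$ is continuous. ∎

Manifolds are locally contractible, so Theorem II.4 and Lemma II.5 give:

**Corollary II.6.** *If $\dim K<\infty$, then $C^\infty(M,K)$ has a natural Lie group structure if and only if it is locally contractible.* ∎

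**Remark II.7.** Suppose that $K$ is connected and that its universal cover $\tilde K$ is smoothly contractible. Contracting pointwise, we see from Theorem II.4 that $C^\infty(M,\tilde K)$ has a natural Lie group structure for every $M$. Its quotient by the discrete central subgroup $\pi_1(K)$ is a normal subgroup of $G$. Conjugation by elements of $G$ preserves the plots of $C^\infty(M,\tilde K)$, hence is smooth. So $G$ has a regular Lie group structure compatible with evaluations. This passage from $\tilde K$ to $K$ is taken from [NW08, Theorem IV.2], where $\tilde K$ is assumed to be diffeomorphic to a locally convex space. ∎

## III. The homological condition

We now prove Theorem 1. A manifold with finitely generated homology need not deform into a compact subset, but its suspension does. We therefore use $f\in C^\infty(M,K)$ as the transition function of a principal bundle over the suspension. For $f$ near $\mathbf 1$, we trivialize this bundle by parallel transport.

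**Proposition III.1.** *If $H_*(M,\mathbb Z)$ is finitely generated and $K$ is regular, then $G=C^\infty(M,K)$ is smoothly locally contractible.*

**Proof. Step 1: Reduction to open subsets of $\mathbb R^n$.** Let $M'\subseteq\mathbb R^n$ be an open tubular neighborhood of an embedded copy of the interior of $M$. It is homotopy equivalent to $M$. So there are smooth maps $\iota\colon M\to M'$ and $\pi\colon M'\to M$, and a smooth homotopy $J\colon\mathbb R\times M\to M$ with $J(0,\cdot)=\pi\iota$ and $J(1,\cdot)=\mathrm{id}$. If $\sigma'$ is a local contraction for $M'$, then
$$\sigma(f)(t,m):=\sigma'(f\circ\pi)(t,\iota(m))\cdot f(J(0,m))^{-1}f(J(t,m))$$
is one for $M$. We may thus assume that $M$ is open in $\mathbb R^n$.

**Step 2: The suspension.** Consider the open subsets
$$S_\pm:=(M\times\mathbb R)\cup\{(x,t):\pm t>0\},\qquad S:=S_+\cup S_-,\qquad S_0:=S_+\cap S_-=M\times\mathbb R$$
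of $\mathbb R^{n+1}$. Moving $t$ linearly to $\pm1$ and then $x$ to $0$ contracts $S_\pm$. As $S_0$ is connected, $S$ is simply connected. By the Mayer–Vietoris sequence, $\tilde H_{k+1}(S,\mathbb Z)\cong\tilde H_k(M,\mathbb Z)$.

A simply connected CW complex with finitely generated total homology is homotopy equivalent to a finite complex ([Hat02, Proposition 4C.1]). By smooth approximation, there is therefore a smooth map $H\colon I\times S\to S$ such that $H(0,\cdot)=\mathrm{id}$ and $H(1,S)$ lies in a relatively compact open subset $S'$ of $S$.

For $f\in G$, define $g\colon S_0\to K$ by $g(x,t)=f(x)$. Put $g_{+-}=g$ and $g_{-+}=g^{-1}$, and let $g_{\epsilon\epsilon}=\mathbf 1$ on $S_\epsilon$ for $\epsilon=\pm$. A *section* over an open set $U\subseteq S$ is a pair of smooth maps $u_\pm\colon U\cap S_\pm\to K$ with $u_+=gu_-$ on $U\cap S_0$. Over a subset of $S_\epsilon$, a section is determined by an arbitrary choice of $u_\epsilon$.

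**Step 3: A section over $S'$.** Let $\lambda_++\lambda_-=1$ be a smooth partition of unity on $S$ with $\operatorname{supp}\lambda_\pm\subseteq S_\pm$. The set $\overline{S'}\cap\operatorname{supp}\lambda_+\cap\operatorname{supp}\lambda_-$ is a compact subset of $S_0$. Let $D$ be a relatively compact open neighborhood of it in $S_0$.

Choose a chart $(\varphi,U_K)$ of $K$ with convex image and $\varphi(\mathbf 1)=0$. Then $V:=\{f\in G:g(\overline D)\subseteq U_K\}$ is an open identity neighborhood. For $f\in V$ we prescribe
$$u_+=\mathbf 1\ \text{ on }S'\setminus\operatorname{supp}\lambda_-,\qquad u_-=\mathbf 1\ \text{ on }S'\setminus\operatorname{supp}\lambda_+,\qquad u_+=\varphi^{-1}(\lambda_-\cdot\varphi(g))\ \text{ on }S'\cap D.$$
These three open sets cover $S'$, and the first two are disjoint. The third formula gives $u_+=\mathbf 1$ where $\lambda_-=0$, and $u_+=g$ where $\lambda_+=0$. So the prescriptions define a section $u$ over $S'$. By Lemma I.2, the maps $f\mapsto u_\pm$ are morphisms on $V$.

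**Step 4: A section over $S$.** Extending by zero, define
$$A_+:=\lambda_-\,\delta(g^{-1})\in\Omega^1(S_+,\mathfrak k),\qquad A_-:=\lambda_+\,\delta(g)\in\Omega^1(S_-,\mathfrak k).$$
The maps $f\mapsto A_\pm$ are morphisms. On $S_0$ we have $A_-=\mathrm{Ad}(g)^{-1}A_++\delta(g)$.

For a smooth path $c$ in $S_\epsilon$, parametrized by $I$, let $\tau_\epsilon(c):=\mathrm{evol}_K(c^*A_\epsilon)$. This is multiplicative under subdivision of $c$. If $c$ runs in $S_0$ from $y$ to $y'$, then (0.1) gives
$$\tau_-(c)=g(y)^{-1}\tau_+(c)\,g(y').\tag{3.1}$$

Let $y\in S_\epsilon$. Subdivide the path $H(\cdot,y)$ into paths $c_1,\dots,c_k$, where $c_i$ runs in some $S_{\epsilon_i}$ from $y_{i-1}$ to $y_i$. Then $y_0=y$ and $y_k\in S'$. Put
$$v_\epsilon(y):=g_{\epsilon\epsilon_1}(y_0)\,\tau_{\epsilon_1}(c_1)\,g_{\epsilon_1\epsilon_2}(y_1)\,\tau_{\epsilon_2}(c_2)\cdots\tau_{\epsilon_k}(c_k)\,u_{\epsilon_k}(y_k).$$
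Refining the subdivision does not change this element. By (3.1) and $u_+=gu_-$, neither does changing the sign $\epsilon_i$ of a piece lying in $S_0$. So $v_\pm$ are well defined, and $v_+=gv_-$ on $S_0$.

The same subdivision of $I$ and the same signs work for all points near $y$. By Lemma I.2(1)–(3), the maps $f\mapsto v_\pm$ are therefore morphisms $V\to C^\infty(S_\pm,K)$. For $f=\mathbf 1$ we have $v_\pm=\mathbf 1$.

**Step 5: The contraction.** Choose smooth maps $b_\pm\colon\mathbb R\times M\to S_\pm$ such that $b_\pm(1,m)=(m,0)$ and $b_\pm(0,\cdot)$ is a constant $y_\pm$. Shrink $V$ so that $v_\pm(y_\pm)\in U_K$ for all $f\in V$. With $a$ as in the proof of Theorem II.4, put
$$\sigma_\pm(f)(t,m):=\Big[\varphi^{-1}\big((1-a(t))\,\varphi(v_\pm(y_\pm))\big)\Big]^{-1}v_\pm(b_\pm(t,m)).$$
These are morphisms $V\to P(M)$ with $\sigma_\pm(f)(1,m)=v_\pm(m,0)$. Since $v_+v_-^{-1}=g$, the morphism $\sigma:=\sigma_+\sigma_-^{-1}$ satisfies $\sigma(f)(1,\cdot)=f$. ∎

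The converse rests on a counting argument. Homotopy groups of mapping spaces are based at the constant map.

**Lemma III.2.** *Let $n\ge\dim M+2$. Suppose that $\pi_k(C(M,K))$ is countable for all $k\ge1$ and for both $K=\mathrm{SO}_n(\mathbb R)$ and $K=\mathrm{SO}_{n+1}(\mathbb R)$. Then $H_*(M,\mathbb Z)$ is finitely generated.*

**Proof.** Applying $C(M,\cdot)$ to the bundle $\mathrm{SO}_n(\mathbb R)\to\mathrm{SO}_{n+1}(\mathbb R)\to\mathbb S^n$ gives a fibration. Its exact sequence shows that $\pi_k(C(M,\mathbb S^n))$ is countable for $k\ge2$.

We show by descending induction on $j$ that $H^j(M,\mathbb Z)$ is countable. This is clear for $j>\dim M$. Let $0\le j\le\dim M$ and assume the claim in all higher degrees. By the Bockstein sequences, $H^l(M,A)$ is then countable for $l>j$ and every finitely generated abelian group $A$.

Let $Y$ be the homotopy fiber of the fundamental class $\mathbb S^n\to K(\mathbb Z,n)$. It is $n$-connected, and its homotopy groups are finitely generated by Serre's theorem. For $k:=n-j\ge2$ we have the exact sequence
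$$\pi_k(C(M,\mathbb S^n))\to H^j(M,\mathbb Z)\to\pi_{k-1}(C(M,Y)).$$
As $M$ is finite-dimensional, the Postnikov tower of $Y$ induces a finite filtration of the last group. Its quotients are subquotients of the groups $H^{i-k+1}(M,\pi_i(Y))$ with $i\ge n+1$. These are countable because $i-k+1\ge j+2$. This completes the induction.

If $H_j(M,\mathbb Z)$ were not finitely generated, then $H^j(M,\mathbb Z)$ or $H^{j+1}(M,\mathbb Z)$ would be uncountable ([Hat02, Proposition 3F.12]). ∎

**Theorem III.3.** *The three conditions in Theorem 1 are equivalent.*

**Proof.** Proposition III.1 and Theorem II.4 give (1) $\Rightarrow$ (2), and (2) $\Rightarrow$ (3) is trivial.

Assume (3), and let $K$ be one of the two groups. Let $G_0$ be the identity component of $C^\infty(M,K)$ in the Lie group topology. It is a connected Lie group modeled on a separable Fréchet space, hence separable and metrizable. The group $C_*(\mathbb S^k,G_0)$ is therefore second countable. Its path components are open, as one sees in a convex chart of $G_0$. So $\pi_k(G_0)$ is countable.

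By (F2), the inclusion $G_0\to C(M,K)$ is continuous. We claim that it is surjective on $\pi_k$ for $k\ge1$. A class in $\pi_k(C(M,K))$ is given by a continuous map $\mathbb S^k\times M\to K$, and there is a homotopy $u_t$ from it to a smooth map. Replacing $u_t(x,m)$ by $u_t(x,m)u_t(*,m)^{-1}$ makes this a based homotopy. By (F2), its endpoint is a smooth based map $\mathbb S^k\to G_0$. This proves the claim, and Lemma III.2 gives (1). ∎

**Remark III.4.** A single compact simple target need not force (1). Smrekar [Sm10] shows that if a simply connected finite complex $Y$ has an eventual H-space exponent at $p$, then $C_*(\mathbb S^m[\frac1p],Y)$ has CW homotopy type for large $m$. By [CMN79], this applies to $Y=\mathbb S^3$ and $p=5$.

Let $M$ be an open regular neighborhood in some $\mathbb R^n$ of a simplicial mapping telescope representing $\mathbb S^m[\frac15]$. Then $C(M,\mathrm{SU}_2)$ has CW homotopy type, so some identity neighborhood contracts in it. By Lemma II.5 and Theorem II.4, $C^\infty(M,\mathrm{SU}_2)$ has a natural Lie group structure, although $H_m(M,\mathbb Z)\cong\mathbb Z[\frac15]$. ∎

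## IV. Holomorphic maps on products of curves

For a curve $\Sigma$, the proof in [NW08] applies an implicit function theorem to the period map and needs a Banach target. It cannot be iterated, because $\mathcal O(\Sigma,K)$ is no longer Banach. We construct a local section of the period map directly, by means of Poincaré series. This works for a class of targets which is stable under $L\mapsto\mathcal O(\Sigma,L)$. All smooth spaces in this section are complex.

**Definition IV.1.** A regular complex Lie group $L$ is *Ad-bounded* if its Lie algebra $\mathfrak l$ is complete and has a defining family of seminorms $p$ with
$$p(\mathrm{Ad}(g)x)\le\omega_p(g)\,p(x)\qquad(g\in L,\ x\in\mathfrak l)$$
for locally bounded functions $\omega_p\colon L\to[1,\infty[$. Every complex Banach–Lie group is Ad-bounded. ∎

Let $\Sigma$ be a connected non-compact Riemann surface whose fundamental group $\Gamma=\pi_1(\Sigma,z_0)$ is finitely generated. Then $\Gamma$ is free of some finite rank $r$. We fix free generators, write $|d|$ for the word length, and identify $\mathrm{Hom}(\Gamma,L)$ with $L^r$. The group $\Gamma$ acts from the left on the universal covering $q\colon\tilde\Sigma\to\Sigma$, and we fix $\tilde z_0\in q^{-1}(z_0)$.

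We use Bungart's version of Theorem B: *the sheaf of holomorphic sections of a holomorphic Banach vector bundle over a Stein manifold has vanishing first cohomology* ([Bu68, §4]; see also [Le78]). Applying it to functions on coverings is a method of Brudnyi (see [Br06]).

**Lemma IV.2.** *There is a function $\theta\in\mathcal O(\tilde\Sigma,\mathbb C)$ such that $\sum_{d\in\Gamma}\theta(dz)=1$ for all $z$, and*
$$\sum_{d\in\Gamma}R^{|d|}\sup_{z\in C}|\theta(dz)|<\infty\tag{4.1}$$
*for all $R>0$ and all compact $C\subseteq\tilde\Sigma$.*

**Proof.** For open $U\subseteq\Sigma$, let $\mathcal B(U)$ consist of the holomorphic functions on $q^{-1}(U)$ which are bounded over each compact subset of $U$. Cover $\Sigma$ by discs $U_i$ with holomorphic sections $s_i$ of $q$. By the Cauchy estimates, $h\mapsto(h(d\,s_i(\cdot)))_{d\in\Gamma}$ identifies $\mathcal B|_{U_i}$ with the sheaf of holomorphic $\ell^\infty(\Gamma)$-valued functions. The transition maps are locally constant permutations of coordinates. So $\mathcal B$ is the sheaf of sections of a Banach vector bundle over the Stein manifold $\Sigma$.

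Define $\ell_i$ on $q^{-1}(U_i)$ by $\ell_i(d\,s_i(z))=|d|$. Since $\big||dd'|-|d|\big|\le|d'|$, the differences $\ell_i-\ell_j$ form a cocycle with values in $\mathcal B$. By Bungart's theorem, $\ell_i-\ell_j=b_i-b_j$ with $b_i\in\mathcal B(U_i)$. The functions $\ell_i-b_i$ glue to a holomorphic function $\ell$ on $\tilde\Sigma$. For each compact $C$ there is a constant $c$ with $\big|\ell(dz)-|d|\big|\le c$ for all $z\in C$ and $d\in\Gamma$.

The function $\eta:=\exp(-\ell^2)$ has no zeros and satisfies
$$|\eta(dz)|\le\exp(-|d|^2+2c|d|+c^2)\qquad(z\in C).$$
As $\Gamma$ grows at most exponentially, $\eta$ satisfies (4.1).

Thus $h\mapsto\sum_d(\eta h)(d\,\cdot)$ defines a sheaf homomorphism $\mathcal B\to\mathcal O_\Sigma$. Over $U_i$ it is given by a holomorphic $\ell^1(\Gamma)$-valued function whose coordinates have no zeros. Solving for the coordinate $d=1$ shows that it is surjective, and that its kernel is the sheaf of sections of a Banach vector bundle. By Bungart's theorem, some $h\in\mathcal B(\Sigma)$ is mapped to $1$. Put $\theta:=\eta h$. ∎

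**Lemma IV.3.** *Let $L$ be Ad-bounded. There are an open neighborhood $U$ of the trivial homomorphism $\mathbf 1$ in $\mathrm{Hom}(\Gamma,L)$ and a holomorphic map $U\times\tilde\Sigma\to L$, $(\chi,z)\mapsto\Phi_\chi(z)$, with*
$$\Phi_{\mathbf 1}=\mathbf 1,\qquad\Phi_\chi(dz)=\chi(d)\Phi_\chi(z).$$

**Proof.** Let $v$ be a tangent vector of $\mathrm{Hom}(\Gamma,L)$ at $\chi$. Let $c_v(d)\in\mathfrak l$ be the right logarithmic derivative of $\chi\mapsto\chi(d)$ in the direction $v$. It is holomorphic in $v$ and satisfies
$$c_v(dd')=c_v(d)+\mathrm{Ad}(\chi(d))c_v(d').\tag{4.2}$$

Fix a seminorm $p$ as in Definition IV.1. On a neighborhood of a given $v$, some $R\ge1$ bounds $\omega_p(\chi(d))$ and $p(c_v(d))$ for all $d$ of length $1$. On this neighborhood, (4.2) gives $p(c_v(d))\le|d|R^{|d|}$ for all $d$. By (4.1), the series
$$a(v,z):=\sum_{d'\in\Gamma}\theta(d'^{-1}z)\,c_v(d')$$
converges locally uniformly with respect to each $p$. As $\mathfrak l$ is complete, its sum is a continuous map $T(L^r)\times\tilde\Sigma\to\mathfrak l$. In charts it is holomorphic along complex lines, hence it is holomorphic ([BS71]). Substituting $dd'$ for $d'$, and using (4.2) and Lemma IV.2, we obtain
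$$a(v,dz)=c_v(d)+\mathrm{Ad}(\chi(d))\,a(v,z).\tag{4.3}$$

Let $(\psi,U)$ be a chart of $L^r$ with convex image and $\psi(\mathbf 1)=0$. For $\chi\in U$ and $t\in I$, put $\chi_t:=\psi^{-1}(t\psi(\chi))$. Let $\gamma_z\colon I\to L$ be the curve starting at $\mathbf 1$ with right logarithmic derivative $a(\dot\chi_t,z)$. Define
$$\Phi_\chi(z):=\gamma_z(1)=\mathrm{evol}_L\big(t\mapsto-a(\dot\chi_t,z)\big)^{-1}.$$
This is holomorphic in $(\chi,z)$, and $\Phi_{\mathbf 1}=\mathbf 1$. By (4.3), the curves $\gamma_{dz}(t)$ and $\chi_t(d)\gamma_z(t)$ have the same right logarithmic derivative. Both start at $\mathbf 1$, so they coincide. ∎

**Proposition IV.4.** *Let $L$ be Ad-bounded, and let $X$ be one of the following:*

(a) *a connected non-compact Riemann surface with finitely generated fundamental group;*

(b) *a star-shaped domain in $\mathbb C^n$;*

(c) *a compact connected complex manifold.*

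*Then $\mathcal O(X,L)\approx Z$ for a complex locally convex space $Z$.*

**Proof.** Since $\mathcal O(X,L)\cong L\times G_*$ with $G_*:=\mathcal O_*(X,L)$, it suffices to treat $G_*$.

(a) Write $X=\Sigma$ and $\Omega:=\Omega^1_h(\Sigma,\mathfrak l)$. The group $G_*$ acts on $\Omega$ from the right by $\alpha*f:=\mathrm{Ad}(f)^{-1}\alpha+\delta(f)$. We split $r$ derivatives off $G_*$ and then exchange them for the $r$ periods.

**Step 1: Derivatives.** Choose distinct points $z_1,\dots,z_r\ne z_0$ and non-zero vectors $v_i\in T_{z_i}\Sigma$. Define
$$J\colon\Omega\to\mathfrak l^r,\quad J(\alpha):=(\alpha(v_i))_i,\qquad G':=\{f\in G_*:J(\delta(f))=0\}.$$
By interpolation on $\Sigma$, there are holomorphic functions $h_1,\dots,h_r$ which vanish at $z_0,\dots,z_r$ and satisfy $dh_j(v_i)=\delta_{ij}$. For $x\in\mathfrak l^r$, put $g_x:=\exp_L(\sum_jh_jx_j)\in G_*$. Then $g_x(z_i)=\mathbf 1$ and $J(\delta(g_x))=x$, so that
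$$J(\alpha*g_x)=J(\alpha)+x.\tag{4.4}$$
Hence $(f,x)\mapsto fg_x$ is an isomorphism $G'\times\mathfrak l^r\cong G_*$. Its inverse maps $f$ to $(fg_{-x},x)$, where $x=J(\delta(f))$.

**Step 2: Periods.** For $\alpha\in\Omega$, let $F_\alpha\in\mathcal O_*(\tilde\Sigma,L)$ be the map with $\delta(F_\alpha)=q^*\alpha$. By (F4), it depends holomorphically on $\alpha$. Since $q^*\alpha$ is $\Gamma$-invariant, we have
$$F_\alpha(dz)=\mathrm{per}(\alpha)(d)\,F_\alpha(z)$$
for a holomorphic map $\mathrm{per}\colon\Omega\to\mathrm{Hom}(\Gamma,L)$.

Take $\Phi_\chi$ from Lemma IV.3. Right multiplication by functions pulled back from $\Sigma$ preserves its transformation law. Multiplying by $\Phi_\chi(\tilde z_0)^{-1}$, we achieve $\Phi_\chi(\tilde z_0)=\mathbf 1$. The invariant form $\delta(\Phi_\chi)$ descends to some $\alpha_\chi\in\Omega$, which is holomorphic in $\chi$. By (4.4), a further multiplication by $g_{-J(\alpha_\chi)}\circ q$ achieves $J(\alpha_\chi)=0$. We still have $\alpha_{\mathbf 1}=0$.

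For $f\in G_*$ we now have
$$F_{\alpha_\chi*f}=\Phi_\chi\cdot(f\circ q),\qquad\mathrm{per}(\alpha_\chi*f)=\chi,\qquad J(\alpha_\chi*f)=J(\delta(f)).$$
Conversely, suppose that $\chi:=\mathrm{per}(\alpha)$ lies in $U$. Then $\Phi_\chi^{-1}F_\alpha$ is $\Gamma$-invariant, so it descends to an element $f\in G_*$ with $\alpha=\alpha_\chi*f$. By Lemma I.2, the map $\alpha\mapsto f$ is a morphism. Thus
$$G'\times U\to\ker J\cap\mathrm{per}^{-1}(U),\qquad(f,\chi)\mapsto\alpha_\chi*f$$
is an isomorphism onto an open $0$-neighborhood of the locally convex space $\ker J$. Together with Step 1, this gives
$$G_*\cong G'\times\mathfrak l^r\approx G'\times L^r\approx\ker J .$$

(b) We use the classical radial gauge. Let $X$ be star-shaped about the base point $0$. Consider the morphism $G_*\to\mathcal O_*(X,\mathfrak l)$ which sends $f$ to $\xi(z):=\delta(f)_z(z)$. The curve $t\mapsto f(tz)$ has logarithmic derivative $\xi(tz)/t$, so
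$$f(z)=\mathrm{evol}_L\big(t\mapsto\xi(tz)/t\big).\tag{4.5}$$
For any $\xi\in\mathcal O_*(X,\mathfrak l)$ we have $\xi(tz)/t=\int_0^1d\xi(stz)z\,ds$. Hence the right side of (4.5) is holomorphic in $(\xi,z)$. For the map $f$ which it defines, rescaling shows that $t\mapsto f(tz)$ has logarithmic derivative $\xi(tz)/t$. At $t=1$ this gives $\delta(f)_z(z)=\xi(z)$. Thus $G_*\cong\mathcal O_*(X,\mathfrak l)$.

(c) The maps with values in a chart domain around $\mathbf 1$ form an open subset of $G_*$. They are constant by the maximum principle and the Hahn–Banach theorem. So $G_*\approx\{0\}$. ∎

The following theorem contains Theorem 3.

**Theorem IV.5.** *Let $L$ be Ad-bounded, and let $M$ be a finite product of manifolds of the types* (a)–(c). *Then $\mathcal O(M,L)$ has a natural complex Lie group structure, and it is again Ad-bounded.*

**Proof.** We first note that a natural Lie group structure on $\mathcal O(M,L)$ is always Ad-bounded. Its Lie algebra $\mathcal O(M,\mathfrak l)$ is complete, and the adjoint action is pointwise. For compact $C\subseteq M$, we use the seminorm $\xi\mapsto\sup_Cp\circ\xi$ and the function $f\mapsto\sup_C\omega_p\circ f$. The latter is locally bounded, because $\omega_p$ is bounded on a neighborhood of the compact set $f(C)$.

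We now use induction on the number of factors, starting with a point. Let $M=X\times B$, where $X$ is of one of the three types and $L':=\mathcal O(B,L)$ has a natural Lie group structure. By (F2) and the exponential law for the compact open topology, $\mathcal O(M,L)\cong\mathcal O(X,L')$ as smooth spaces. Since $L'$ is Ad-bounded, Propositions IV.4 and I.3 complete the proof. ∎

**Remark IV.6.** Let $M$ be a connected Stein manifold and $n=\dim_{\mathbb R}M+2$. Suppose that $\mathcal O(M,K)$ has a natural Lie group structure for $K=\mathrm{SO}_n(\mathbb C)$ and $K=\mathrm{SO}_{n+1}(\mathbb C)$. As in the proof of Theorem III.3, the groups $\pi_k(\mathcal O(M,K))$ are countable for $k\ge1$.

By the Oka–Grauert principle, $\mathcal O(M,K)\to C(M,K)$ is a weak homotopy equivalence ([Fo17, Chapter 5]). Each of the two groups $K$ retracts by deformation onto its compact real form. So Lemma III.2 shows that $H_*(M,\mathbb Z)$ is finitely generated.

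In particular, let $M$ be a finite product of connected non-compact Riemann surfaces. Then $\mathcal O(M,K)$ has a natural Lie group structure for all complex Banach–Lie groups $K$ if and only if every factor has a finitely generated fundamental group. ∎

## Appendix. Rapidly decreasing sequences

**Lemma A.1.** *Let $E$ and $F$ be locally convex spaces, $O\subseteq E$ an open $0$-neighborhood, and $f\colon O\to F$ a smooth map with $f(0)=0$. Then $s(O)$ is open in $s(E)$, and*
$$s(f)\colon s(O)\to s(F),\qquad(x_n)\mapsto(f(x_n))$$
*is well defined and smooth.*

**Proof.** For $x\in s(O)$, the set $\{x_n:n\ge0\}\cup\{0\}$ is a compact subset of $O$. So there is a $0$-neighborhood $U$ with $x_n+U\subseteq O$ for all $n$. This shows that $s(O)$ is open.

Let $q$ be a continuous seminorm on $F$. The first two differentials of $f$ are continuous at the origin and homogeneous in the directions. So there is a continuous seminorm $p$ on $E$ with $B:=\{p<1\}\subseteq O$ and
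$$q(df(y)v)\le p(v),\qquad q(d^2f(y)(v,v))\le p(v)^2\qquad(y\in B,\ v\in E).$$
For $y,y+v\in B$, Taylor's formula gives
$$q(f(y+v)-f(y))\le p(v),\qquad q(f(y+v)-f(y)-df(y)v)\le p(v)^2.$$

Let $x\in s(O)$. Then $p(x_n)<\frac12$ for all but finitely many $n$. The first inequality therefore shows that $s(f)(x)\in s(F)$ and that $s(f)$ is continuous at $x$. For $v\in s(E)$, small $t\ne0$ and the same indices $n$, the second inequality gives
$$q\Big(\frac{f(x_n+tv_n)-f(x_n)}t-df(x_n)v_n\Big)\le|t|\,p(v_n)^2 .$$
The finitely many remaining difference quotients converge as well. Hence the directional derivatives of $s(f)$ exist, and $d(s(f))=s(df)$ on $s(O)\times s(E)=s(O\times E)$. The map $df$ satisfies the same hypotheses as $f$, so induction shows that $s(f)$ is smooth. ∎

**Lemma A.2.** *Let $\mathfrak k$ be a Mackey complete locally convex space and $X$ a finite-dimensional manifold. Put $Z:=s(C^\infty(X,\mathfrak k))$ and $W:=C^\infty(\mathbb T,\mathfrak k)^{\mathbb N}$. Then $W\cong W\times Z$ as locally convex spaces.*

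**Proof.** Let $d=\dim X$. We call $E$ a *retract* of $F$ if $\mathrm{id}_E$ factors through $F$ by continuous linear maps.

**Step 1: $C^\infty(X,\mathfrak k)$ is a retract of $C^\infty(\mathbb T^d,\mathfrak k)^{\mathbb N}$.** Choose a countable locally finite family of chart domains $X_j$, each identified with a ball or half ball in $\mathbb T^d$, and functions $\rho_j\in C_c^\infty(X_j,\mathbb R)$ with $\sum_j\rho_j^2=1$. We map $f$ to the family of the functions $\rho_jf$, extended to $\mathbb T^d$.

For a ball we extend by zero. For a half ball we use Seeley's continuous linear extension operator from a half space to the whole space, followed by a fixed cutoff ([Se64]; for values in locally convex spaces see [Han23]). A continuous linear left inverse is $(f_j)\mapsto\sum_j\rho_j\cdot f_j|_{X_j}$.

**Step 2: $s(C^\infty(\mathbb T^d,\mathfrak k))\cong C^\infty(\mathbb T,\mathfrak k)$.** For $A\subseteq\mathbb Z^m$, define $s(A,\mathfrak k)$ like $s(\mathfrak k)$, using the weights $(1+|\nu|)^k$ for $\nu\in A$. Consider the orthonormal basis
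$$e_\nu(x)=\cos(2\pi\nu\cdot x)+\sin(2\pi\nu\cdot x),\qquad\nu\in\mathbb Z^d,$$
of $L^2(\mathbb T^d,\mathbb R)$. For $f\in C^\infty(\mathbb T^d,\mathfrak k)$, the coefficients $\int e_\nu f$ exist by Mackey completeness. Integration by parts shows that they define a continuous linear map into $s(\mathbb Z^d,\mathfrak k)$.

Conversely, for $(a_\nu)\in s(\mathbb Z^d,\mathfrak k)$, the family $(1+|\nu|)^{d+1}e_\nu a_\nu$ is bounded in the Mackey complete space $C^\infty(\mathbb T^d,\mathfrak k)$. So $\sum e_\nu a_\nu$ converges, and termwise estimates show that the sum is continuous in $(a_\nu)$. By the scalar case and the Hahn–Banach theorem, the two maps are mutually inverse. Hence
$$s(C^\infty(\mathbb T^d,\mathfrak k))\cong s(\mathbb N_0\times\mathbb Z^d,\mathfrak k),\qquad C^\infty(\mathbb T,\mathfrak k)\cong s(\mathbb Z,\mathfrak k).$$

Enumerate either index set as $\nu(0),\nu(1),\dots$ by increasing norm. Then each of $1+n$ and $1+|\nu(n)|$ is bounded by a polynomial in the other. So both spaces are isomorphic to $s(\mathfrak k)$.

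**Step 3: Absorption.** The functor $s$ preserves retracts and products. By Steps 1 and 2, $Z$ is a retract of $W$, so $W\cong W'\times Z$ for some $W'$. Separating even and odd terms gives $Z\cong Z\times Z$. Therefore $W\cong W'\times Z\times Z\cong W\times Z$. ∎
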